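\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rem}[theor]{Remark}
\newtheorem{fact}[theor]{Fact}
\newtheorem{observation}[theor]{Observation}

\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\es}{\emptyset}
\newcommand{\mcM}{\mathcal{M}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
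\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\title[On rank and triviality]
{On rank and triviality \\ in ternary simple homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Koponen proved that a ternary simple homogeneous structure with finitely many constraints
is supersimple with finite SU-rank, and that its dependence is $k$-trivial for real elements over finite base sets,
where $k$ depends on the size of the largest constraint.
We give a short proof which makes no use of constraints and yields $k = 1$.
The rank is bounded by counting types of Morley sequences, following Onshuus and Simon.
Triviality then comes from the independence theorem and the pigeonhole principle.
Only textbook facts about simple theories are assumed.

\noindent
{\em Keywords}: model theory, homogeneous structure, simple theory, SU-rank, trivial dependence.
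\end{abstract}

\maketitle

\section{Introduction}

\noindent
A countable structure $\mcM$ with a finite relational vocabulary is {\em homogeneous} if its automorphisms
induce all isomorphisms between its finite substructures.
It is {\em $r$-ary} if all its relation symbols have arity at most $r$, and {\em ternary} if it is 3-ary.
A {\em constraint} of $\mcM$ is a finite structure which does not embed into $\mcM$ although all its proper substructures do.
When $\mcM$ is homogeneous and simple, one wants to know how complicated dividing can be.

Koponen showed that binary simple homogeneous structures have finite SU-rank~\cite{Kop16}.
The main theorem of her article on the ternary case \cite[Theorem~4.1]{Kop18} assumes that there are only finitely many constraints.
It concludes that the SU-rank is finite and that dependence on a finite set of real elements is always
witnessed by a subset of bounded size.
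The proof builds a large constraint from an instance of dividing which needs many parameters.
It also transfers dividing and constraints between $\mcM$ and auxiliary structures, and shows that the theory is low.

Two later articles strengthen this theorem.
In~\cite{Kop19} Koponen proved that ternary {\em super}simple homogeneous structures have trivial dependence.
There a failure of triviality is turned into a nontrivial regular type of real elements, and then into a new structure
carrying a nontrivial pregeometry, which is shown not to exist.
Baldwin, Freitag and Mutchnik \cite[Theorem~6.2]{BFM} proved that simple homogeneous structures of any arity
have finite SU-rank and are 1-based.
They use a new rank for canonical bases and the pseudolinearity theorem of Toma\v{s}i\'{c} and Wagner~\cite{TW}.
Triviality follows from 1-basedness by results of de Piro and Kim~\cite{DK} and Macpherson~\cite{Mac91} on interpretable groups.

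So the conclusions reached here, finite rank and triviality, are known, and our contribution is a short and direct proof.
It takes place among real tuples of the given theory, and it does without
constraints, auxiliary structures, regular types, canonical bases and groups.

Section~\ref{rank} bounds the SU-rank, in any arity.
The argument is the one by which Onshuus and Simon \cite[Proposition~3.2]{OS} showed that
rosy homogeneous structures have finite thorn-rank; we run it with the local ranks of a simple theory.
The fact behind it, that there are only finitely many types of indiscernible sequences, is also used in~\cite{Kop18} and~\cite{BFM}.

Section~\ref{triviality} proves triviality.
Suppose that $a, b, c$ are dependent, but pairwise independent.
The independence theorem gives $c'$ which is independent from $ab$, and looks like $c$ over $a$ and over $b$.
The key point (Lemma~\ref{step}) is that, if the ranks were chosen minimal, then we can enlarge the base set
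so that $a, b, c'$ are again dependent and pairwise independent. Hence the step can be repeated forever.
In a ternary structure each repetition must produce a new type over $\es$, and there are only finitely many.

The closest earlier work to that section is~\cite{Kop19}.
We take from it the device of minimizing the ranks in a counterexample (see the proof of its Lemma~4.1).
Our Proposition~\ref{no triangles} plays the role of its Theorem~3.3, and we claim no priority for the general strategy;
the saving is that we argue with the counterexample itself and never convert it to a pregeometry.
Gluing two minimal dependent sets, as in Lemma~\ref{gluing}, is done for SU-rank~1 in the proof of \cite[Theorem~4.2]{Kop18}.
Using up one colour in each round is a familiar pattern from Ramsey theory, as in~\cite{GS}.
Lemma~\ref{base} is a form of a result of Goode \cite[Proposition~5]{Goode}, which Palac\'{i}n~\cite{Pal} observed to hold
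in supersimple theories of finite rank; we prove it by a direct induction.

\section{Preliminaries}

\subsection{Notation and conventions}

Throughout, $\mcM$ is an infinite homogeneous structure whose complete theory $T$ is simple.
Then $T$ has elimination of quantifiers, so the set $S_n(\es)$ of complete $n$-types over $\es$ is finite for each $n$
(see \cite[Chapter~7]{Hod}).
We work in a large saturated model of $T$.
The letters $A, B, C, \ldots$ stand for small subsets of this model and $a, b, c, \ldots$ for {\em finite tuples} from it.
All elements are real.
Juxtaposition denotes union or concatenation, and $a \equiv_C b$ abbreviates $\tp(a/C) = \tp(b/C)$.

\subsection{Simple theories}

We write $a \ind_C B$ if $\tp(a/BC)$ does not fork (equivalently, divide) over $C$.
Invariance, symmetry, monotonicity, transitivity, finite character and extension for this relation are used freely.
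They give the following rule:
\begin{equation}\label{change of base}
\text{if } \ e \ind_C ab, \ \text{ then } \ \ a \ind_C b \ \Longleftrightarrow \ a \ind_{Ce} b.
\end{equation}
Indeed, under the hypothesis both sides are equivalent to $a \ind_C be$.
Tuples $a_1, \ldots, a_n$ are {\em independent over $C$} if $a_i \ind_C a_1 \ldots a_{i-1}$ for all $i$;
the order of the tuples is irrelevant.

Let $D(a/B)$ denote the function which sends each pair $(\varphi, k)$, where $\varphi(x, y)$ is a formula without parameters
and $2 \leq k < \omega$, to the usual local rank $D(\tp(a/B), \varphi, k)$.
It is unchanged when an automorphism is applied to $a$ and $B$.

\begin{fact}\label{facts}
The following hold in every simple theory.
\begin{itemize}
\item[(i)] Every complete type over $B$ has a Morley sequence $(a_i : i \leq \omega)$, that is, a $B$-indiscernible
sequence of realizations such that $a_i \ind_B (a_j : j < i)$ for all $i$.

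\item[(ii)] If $\tp(a/BC)$ is finitely satisfiable in $C$, then $a \ind_C B$.

\item[(iii)] $D(a/BC) \leq D(a/C)$ pointwise, and the two functions are equal if and only if $a \ind_C B$.

\item[(iv)] Suppose that all SU-ranks of finite tuples are finite. Then $\su(a/BC) \leq \su(a/C)$, with equality
if and only if $a \ind_C B$. Moreover, the Lascar equality $\su(ab/C) = \su(a/Cb) + \su(b/C)$ holds.

\item[(v)] If $a, b, c$ are pairwise independent over $C$, then there is $c'$ such that
$c' \equiv_{Ca} c$, $c' \equiv_{Cb} c$ and $c' \ind_C ab$.
\end{itemize}
\end{fact}

\noindent
These facts can be found in the books \cite{Cas, Kim, Wag}.
Part~(v) is the independence theorem of Kim and Pillay~\cite{KP}, applied to $\tp(c/Ca)$ and $\tp(c/Cb)$.
Its hypothesis on Lascar strong types holds because one tuple realizes both types.

\subsection{Triviality and circuits}

\begin{defin}\label{definitions}{\rm
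(i) As in \cite{Kop18}, $\mcM$ has {\em $k$-trivial dependence for real elements over finite base sets} if,
for finite $A, B, C$, $A \nind_C B$ implies that $A \nind_C B'$ for some $B' \subseteq B$ of size at most $k$.\\
(ii) A sequence of tuples $(a_1, \ldots, a_n)$ is a {\em circuit over $C$} if it is not independent over $C$, but
any $n-1$ of its terms are. A circuit with three terms is a {\em triangle}.
}\end{defin}

\noindent
Note that a triangle $(a, b, c)$ over $C$ satisfies $c \nind_C ab$ and $a \nind_{Cc} b$.

\begin{observation}\label{four to three}
If $(a, b, u, v)$ is a circuit over $C$, then $(a, b, uv)$ is a triangle over $C$ and $(a, b, u)$ is a triangle over $Cv$.
\end{observation}

\noindent
{\bf Proof.}
Both triples are pairwise independent, because any three of $a, b, u, v$ are independent over $C$.
If either triple were independent, then we would get $a \ind_C buv$ (using $a \ind_C v$ in the second case),
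so $a, b, u, v$ would be independent over $C$.
\hfill $\square$

\section{On the SU-rank}\label{rank}

\noindent
In this section the arity is arbitrary. The proof is adapted from \cite[Proposition~3.2]{OS}.

\begin{prop}\label{finite rank}
Suppose that $\mcM$ is $r$-ary, where $r \geq 2$.
Then $\su(a/B) < |S_{rn}(\es)|$ for every $n$-tuple $a$ and every set $B$.
In particular, $\mcM$ is supersimple with finite SU-rank.
\end{prop}

\noindent
{\bf Proof.}
Let $(a_i : i \leq \omega)$ be a Morley sequence in $\tp(a/B)$ and let $I$ be the union of the $a_i$ with $i < \omega$.
Then $a_\omega \ind_B I$.
By indiscernibility, each formula in $\tp(a_\omega/BI)$ is satisfied by $a_i$ for all large enough $i < \omega$,
so also $a_\omega \ind_I B$. Fact~\ref{facts}~(iii) now gives
\[
D(a/B) \ = \ D(a_\omega/B) \ = \ D(a_\omega/BI) \ = \ D(a_\omega/I).
\]
The last function depends only on the type of $(a_i : i \leq \omega)$ over $\es$.
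An atomic formula involves at most $r$ terms of the sequence, so by indiscernibility and elimination of quantifiers
this type is determined by $\tp(a_0 \ldots a_{r-1})$.
Hence, as $a$ ranges over $n$-tuples and $B$ over sets, there are at most $|S_{rn}(\es)|$ functions $D(a/B)$.

If $\su(a/B) \geq m$, then there are $B = B_0 \subseteq \ldots \subseteq B_m$ with $a \nind_{B_i} B_{i+1}$ for all $i < m$.
By Fact~\ref{facts}~(iii), the $m+1$ functions $D(a/B_i)$ are distinct. So $m < |S_{rn}(\es)|$.
\hfill $\square$

\section{Obtaining triviality from the independence theorem}\label{triviality}

\noindent
We can now state the main result.

\begin{theor}\label{main}
Every ternary simple homogeneous structure is supersimple with finite SU-rank.
Moreover, if $A, B, C$ are sets of real elements in a model of its theory and $A \nind_C B$,
then $A \nind_C b$ for a single element $b \in B$.
\end{theor}

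\noindent
Since 1-triviality implies $k$-triviality for every $k \geq 1$, this contains the following.

\begin{cor}\label{Koponen} {\rm (Koponen \cite[Theorem~4.1]{Kop18})}
Let $\mcM$ be a ternary simple homogeneous structure with finitely many constraints, the largest of size $n$.
Then $\mcM$ is supersimple with finite SU-rank, and it has $(1 + n \cdot |S_3(\es)|)$-trivial dependence
for real elements over finite base sets.
\end{cor}

\begin{rem}{\rm
Theorem~\ref{main} also gives \cite[Theorem~4.2]{Kop18}, the triviality of algebraic closure when the SU-rank is~1.
For if an element $a$ lies in $\acl(B) \setminus \acl(\es)$, then $a \nind B$.
So $a \nind b$ for some element $b \in B$, and in rank~1 this implies $a \in \acl(b)$.
}\end{rem}

\noindent
The main task is to show that there are no triangles.
Define the {\em rank} of a triangle $(a, b, c)$ over $C$ as $\su(a/C) + \su(b/C) + \su(c/C)$,
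which is finite by Proposition~\ref{finite rank}.
Call a triangle {\em minimal} if no triangle, over any set, has smaller rank.
This does not depend on the order of its terms.

\begin{lem}\label{gluing}
Let $(a, b, c)$ and $(u, v, c)$ be triangles over $C$, the first of them minimal.
If $uv \ind_{Cc} ab$, then $(a, b, u, v)$ is a circuit over $C$.
\end{lem}

\noindent
{\bf Proof.}
Each of $a, b, u, v$ is independent from $c$ over $C$, so transitivity gives
\begin{equation}\label{four independences}
a \ind_C cuv, \qquad b \ind_C cuv, \qquad u \ind_C cab, \qquad v \ind_C cab.
\end{equation}
As $a \ind_C b$ and $u \ind_C v$, it follows that any three of $a, b, u, v$ are independent over $C$.

Suppose that all four are, and let $E = Cuv$.
Then $a \ind_E b$, and~(\ref{four independences}) gives $a \ind_E c$ and $b \ind_E c$.
From $a \nind_{Cc} b$ and $uv \ind_{Cc} ab$ we get $a \nind_{Ec} b$, by~(\ref{change of base}).
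So $(a, b, c)$ is a triangle over $E$.
But $c \nind_C uv$, so $\su(c/E) < \su(c/C)$, which contradicts minimality.
\hfill $\square$

\begin{lem}\label{step}
Let $(a, b, c)$ be a minimal triangle over $C$. Then there are $c'$ and $d$ such that
\begin{itemize}
\item[(a)] $c' \equiv_{Ca} c$ and $c' \equiv_{Cb} c$,
\item[(b)] $c' \ind_C ab$ and $d \ind_C ab$, and
\item[(c)] $(a, b, c')$ is a minimal triangle over $Cd$.
\end{itemize}
\end{lem}

\noindent
The example to have in mind is $c = a + b$ in a vector space, where $c'$ is generic and $d$ records the difference $c' - c$.

\medskip

\noindent
{\bf Proof.}
By Fact~\ref{facts}~(v) and extension, there is $c'$ which satisfies~(a) and
\begin{equation}\label{c' is free}
c' \ind_C abc.
\end{equation}
Since $ac' \equiv_C ac$, we can choose $b'$ with $ab'c' \equiv_C abc$ and $b' \ind_{Cac'} bc$.
By~(\ref{c' is free}) and transitivity, $b'c' \ind_{Ca} bc$.
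Lemma~\ref{gluing}, applied to $(b, c, a)$ and $(b', c', a)$, shows that $(b, c, b', c')$ is a circuit over $C$.
So $(c', bb', c)$ is a triangle over $C$, by Observation~\ref{four to three}.

Next choose $d$ with $d \equiv_{Ccc'} bb'$ and $d \ind_{Ccc'} ab$. Then $(c', d, c)$ is a triangle over $C$.
By~(\ref{c' is free}) and transitivity, $c'd \ind_{Cc} ab$.
Lemma~\ref{gluing}, applied to $(a, b, c)$ and $(c', d, c)$, shows that $(a, b, c', d)$ is a circuit over $C$.
This gives~(b), and by Observation~\ref{four to three}, $(a, b, c')$ is a triangle over $Cd$.
As $c' \equiv_C c$, its rank is at most that of $(a, b, c)$ over $C$, so it is minimal.
\hfill $\square$

\begin{prop}\label{no triangles}
If $\mcM$ is ternary, then there is no triangle over any set.
\end{prop}

\noindent
{\bf Proof.}
Otherwise there is a minimal triangle $(a, b, c_0)$ over some set $C_0$.
Applying Lemma~\ref{step} repeatedly, we get sets $C_0 \subseteq C_1 \subseteq \ldots$ and tuples $c_0, c_1, \ldots$
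such that, for every $i$, $(a, b, c_i)$ is a minimal triangle over $C_i$ and
\[
c_{i+1} \equiv_{C_i a} c_i, \qquad c_{i+1} \equiv_{C_i b} c_i, \qquad c_{i+1} \ind_{C_i} ab, \qquad C_{i+1} \ind_{C_i} ab.
\]
The tuples $abc_i$ have the same length, so there are $i < j$ with $\tp(abc_i) = \tp(abc_j)$.
Then $c_i$ and $c_j$ have the same type over each of the three sets $C_i a$, $C_i b$ and $ab$.
Since $\mcM$ is ternary, an atomic formula over $C_i ab$ with a free variable has at most two parameters,
and these lie together in one of the three sets.
By elimination of quantifiers, $c_i \equiv_{C_i ab} c_j$.

Now $c_i \nind_{C_i} ab$, because $(a, b, c_i)$ is a triangle over $C_i$. Hence $c_j \nind_{C_i} ab$.
But transitivity gives $C_{j-1} \ind_{C_i} ab$, and together with $c_j \ind_{C_{j-1}} ab$ this yields
$c_j \ind_{C_i} ab$, a contradiction.
\hfill $\square$

\begin{lem}\label{base}
Suppose that there is no triangle over any set. If $a \ind_C b$, then $a \ind_{Cc} b$ for every $c$.
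\end{lem}

\noindent
{\bf Proof.}
We use induction on $m = \su(c/C)$, for all $C$ at once.
If $m = 0$, then $c \ind_C ab$ and~(\ref{change of base}) applies.
Let $m > 0$. By the definition of SU-rank and finite character, there is a finite tuple $e$ with $\su(c/Ce) = m - 1$.
By extension we may assume that $e \ind_{Cc} ab$. Using the Lascar equality in the last step, we get
\begin{equation}\label{drop by one}
\su(e/Cab) \ \geq \ \su(e/Cabc) \ = \ \su(e/Cc) \ = \ \su(e/C) - 1.
\end{equation}

We claim that $a \ind_{Ce} b$.
If $e \nind_C a$, then~(\ref{drop by one}) forces $\su(e/Ca) = \su(e/Cab)$.
So $e \ind_{Ca} b$, hence $ae \ind_C b$, and the claim follows.
The case $e \nind_C b$ is symmetric.
In the remaining case $a, b, e$ are pairwise independent over $C$.
As they do not form a triangle they are independent over $C$, and again the claim follows.

The induction hypothesis, over $Ce$, now gives $a \ind_{Cce} b$.
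Since $e \ind_{Cc} ab$, we get $a \ind_{Cc} b$ by~(\ref{change of base}).
\hfill $\square$

\subsection{Proof of Theorem~\ref{main}}

The first statement is Proposition~\ref{finite rank} with $r = 3$.
Suppose that $A \nind_C B$.
By finite character there are a tuple $a$ from $A$ and elements $b_1, \ldots, b_n \in B$ such that $a \nind_C b_1 \ldots b_n$.
By transitivity, $a \nind_{Cb_1 \ldots b_{i-1}} b_i$ for some $i$.
Proposition~\ref{no triangles} and Lemma~\ref{base} then give $a \nind_C b_i$, so $A \nind_C b_i$.
\hfill $\square$

\section{Problems}

\noindent
The bound 3 on the arity was used only once, in Proposition~\ref{no triangles}.
Finiteness of the vocabulary was used there and in Proposition~\ref{finite rank}.
This suggests two questions.

\begin{enumerate}
\item By \cite{BFM}, together with \cite{DK, Mac91}, Proposition~\ref{no triangles} is true in every arity.
For arity at least 4, can it be proved without interpreting a group?

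\item Can a simple theory with elimination of quantifiers in an {\em infinite} ternary relational vocabulary have a triangle?
This is the ternary case of a question of Tong~\cite{Tong}.
\end{enumerate}

\end{document}
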